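\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\mA{{\mathcal A}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\pf{\par\noindent{\bf Proof: }}
\def\pfof#1{\par\medskip\noindent{\bf Proof of #1: }}
\def\eop{\hfill$\square$\par\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{The Size of an Alternating-Current Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how large an alternating-current network must be in order to have a prescribed response. Every possible response on $n$ terminals can be realized with $(n-1)^2$ edges and $n-2$ interior vertices, and neither number can be reduced. This is about twice as many edges as a count of parameters predicts. We also show that one planar graph with $(n-1)^2$ edges realizes almost every response, and that one with fewer than twice as many edges realizes them all. As an application, we characterize the compact sets of frequencies on which planar circuits can approximate an arbitrary response.
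\end{abstract}

\section{Introduction}
Consider a finite connected graph with $n$ distinguished vertices, the {\em terminals}, in which every edge carries a complex conductance with positive real part. This is an {\em alternating-current network}; it models a circuit of resistors, inductors and capacitors driven at one frequency. Its {\em response matrix} sends the voltages at the terminals to the currents entering them, and the inverse problem is to build a network with a given response. For positive real conductances this is well understood. Eliminating the interior vertices leaves at most $\binom n2$ edges, one for each free entry of the matrix. Yves Colin de Verdi\`ere, Isidoro Gitler and Dirk Vertigan \cite{CdV,CGV}, and independently Edward Curtis, David Ingerman and James Morrow \cite{CIM}, described the responses of networks drawn in a disk and showed that $\binom n2$ edges suffice there too.

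Maxim Prasolov and Mikhail Skopenkov raised the inverse problem for complex conductances in \cite{PS} (see also \cite{Sko}). The question of which matrices occur has been answered twice. Graeme Milton and Pierre Seppecher \cite{MS}, who allow purely imaginary conductances, had shown that symmetry and passivity are the only constraints, even for planar networks. G\"unter Rote \cite{Rote} independently obtained the characterization, without planarity, for strictly positive real parts. These results leave open how large the network has to be. The construction in \cite{MS} uses about $3n^2/2$ edges. Its planar version replaces each crossing of a drawing by a gadget, and so uses on the order of $n^4$ edges. The only earlier lower bound we know of is $\binom n2$, which comes from counting parameters.

Our goal is to find the exact answer. We will show that $(n-1)^2$ edges and $n-2$ interior vertices always suffice, and that each number is needed on an open set of matrices. For almost every matrix, $(n-1)^2$ edges suffice in the plane as well.

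The constructions remove one terminal at a time. The first refines an idea of \cite{MS}, in which each interior vertex supplies a rank-one piece of the real part of the matrix. The second uses the boundary edges and spikes of \cite{CIM}, whose symplectic action was studied by Thomas Lam and Pavlo Pylyavskyy \cite{LP}. Ding Nie, Bertrand Hochwald and Erik Stauffer \cite{NHS} have minimized the size of lossless decoupling networks, a related problem in which counting parameters gives the right answer. Here it does not, for the following reason. If the eigenvalues of the real part of the response are small and widely separated, then the imaginary parts of the conductances must control both the imaginary part of the response and the flag of eigenspaces of its real part. These account for $\binom n2+\binom{n-1}2=(n-1)^2$ parameters.

\section{The response matrix}
\label{respsec}
Let $\HH=\{z\in\C : \re z>0\}$. Graphs are finite and loopless, and parallel edges are allowed. The terminals are labeled $1,\ldots,n$, where $n\ge2$, and the other vertices are {\em interior}. A {\em network} is a connected graph with a conductance $c_e\in\HH$ on each edge; we write $r_e=\re c_e$. A graph is {\em circular planar} if it can be drawn in a disk without crossings, meeting the boundary circle exactly in the terminals, taken in their cyclic order.

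Orient the edges arbitrarily, and let $du(e)$ be the difference of a function $u$ along $e$. The Kirchhoff matrix $L$ is defined by $v^TLu=\sum_e c_e\,du(e)\,dv(e)$. Since $\re(u^*Lu)>0$ for nonconstant $u$, each $f\in\C^n$ has a unique {\em harmonic extension}: a function $u$ that equals $f$ on the terminals and has $Lu=0$ at the interior vertices. The response matrix $\Lambda$ sends $f$ to the restriction of $Lu$ to the terminals. It is symmetric, and responses add when networks are glued along their terminals. We always write $\Lambda=Y+iX$ with $Y,X$ real. Then
\begin{equation}\label{power}
f^*Yf=\re(f^*\Lambda f)=\sum_e r_e\,|du(e)|^2 .
\end{equation}

Call an $n\times n$ matrix $\Lambda$ {\em admissible} if it is symmetric, its rows sum to zero, and $f^TYf>0$ for every nonconstant $f\in\R^n$. Every response matrix is admissible. The admissible matrices form an open subset $\mA_n$ of the space of complex symmetric matrices with zero row sums, which has real dimension $n(n-1)$. We write $e_1,\ldots,e_n$ for the standard basis, and $\Lambda'\oplus0$ for $\Lambda'$ with a zero last row and column appended.

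\section{Layers}
\label{layersec}
There are two simple ways to enlarge a circular planar network. We may add an {\em edge} of conductance $t$ between terminals $j$ and $j+1$. Or we may add a {\em spike} at $j$: the old terminal becomes interior and is joined to a new terminal $j$ by an edge of conductance $1/t$. The new responses are, respectively,
$$\Lambda+t(e_j-e_{j+1})(e_j-e_{j+1})^T\qquad\hbox{and}\qquad\Lambda-\frac{t\,\Lambda e_je_j^T\Lambda}{1+t\Lambda_{jj}}.$$
We use these formulas for all complex $t$ for which they make sense. In each case the parameter $-t$ undoes the parameter $t$. On the pairs $(f,I)$ with $I=\Lambda f$, the two operations act by
\begin{equation}\label{act}
\bigl(f,\ I+t(f_j-f_{j+1})(e_j-e_{j+1})\bigr)\qquad\hbox{and}\qquad\bigl(f+tI_je_j,\ I\bigr).
\end{equation}

\begin{lemma}\label{preserve}
If $\re t\ge0$, both operations are defined on $\mA_n$ and map it to itself.
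\end{lemma}
\pf We have $1+t\Lambda_{jj}\ne0$ because $-1/\Lambda_{jj}$ has negative real part. Symmetry and the row sums are clearly preserved. Every pair for the new matrix comes from a pair for the old one, and a pair with constant $f$ is unchanged. Finally, (\ref{act}) adds $(\re t)|f_j-f_{j+1}|^2$ or $(\re t)|I_j|^2$ to $\re(f^*I)$. \eop

For $n\ge3$, put $\ell=2n-4$. Let $T_{2j-3}(t)$ denote the spike at $j$, for $2\le j\le n$, and let $T_{2j-2}(t)$ denote the edge between $j$ and $j+1$, for $2\le j\le n-1$. This defines $T_1,\ldots,T_{\ell+1}$.

We now define circular planar graphs $\Gamma_n$ and $\Omega_n$. Both $\Gamma_2$ and $\Omega_2$ consist of one edge. To get $\Gamma_n$ from $\Gamma_{n-1}$, place a new terminal $n$ on the circle between $n-1$ and $1$, join it to terminal $1$, and then apply $T_\ell,T_{\ell-1},\ldots,T_1$ in this order. To get $\Omega_n$ from $\Omega_{n-1}$, do the same, and then also apply $T_2,T_3,\ldots,T_{\ell+1}$. These layers have $2n-3$ and $4n-7$ edges. Hence $\Gamma_n$ has $(n-1)^2$ edges and $\Omega_n$ has $(n-1)(2n-3)$.

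We can now state the two main theorems. The first places no planarity restriction on the networks.

\begin{theorem}\label{mainthm}
Let $n\ge2$.
\begin{itemize}
\item[(a)] Every matrix in $\mA_n$ is the response of a network with at most $(n-1)^2$ edges and at most $n-2$ interior vertices.
\item[(b)] There is a nonempty open subset of $\mA_n$ containing no response of a network with fewer than $(n-1)^2$ edges.
\item[(c)] There is a nonempty open subset of $\mA_n$ containing no response of a network with fewer than $n-2$ interior vertices.
\end{itemize}
\end{theorem}

\begin{theorem}\label{planarthm}
Every matrix in $\mA_n$ is the response of a network on $\Omega_n$. Every matrix in $\mA_n$ outside the zero set of a certain nonzero real polynomial is the response of a network on $\Gamma_n$.
\end{theorem}

Part (c) needs only the definitions, so we prove it here. The other proofs are in Section~\ref{proofsec}.

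\pfof{Theorem \ref{mainthm}(c)} Let $n\ge3$, and take a network with $h$ interior vertices. Let $P$ be the response of the same graph with the real conductances $r_e$. By the maximum principle, $f^TPf=\sum_{j<k}p_{jk}(f_j-f_k)^2$ with all $p_{jk}\ge0$.

For real $f$, let $u$ and $v$ be its harmonic extensions for the conductances $c_e$ and $r_e$, respectively. Dirichlet's principle and (\ref{power}) give
$$f^TPf=\sum_e r_e\,dv(e)^2\le\sum_e r_e|du(e)|^2=f^TYf.$$
If $(\im L)v$ vanishes at the interior vertices, then $u=v$ and equality holds. This imposes $h$ real linear conditions on $f$. So $Y-P$ is positive semidefinite and has rank at most $h$.

Choose $\xi\in\R^n$ with distinct entries, and a real positive semidefinite matrix $Y_0$ whose kernel is spanned by $\xi$ and the constants. Then $Y_0$ has rank $n-2$. For any sequence of networks with $Y\to Y_0$, we have $\xi^TP\xi\le\xi^TY\xi\to0$, and so $P\to0$. Thus $Y-P\to Y_0$, and eventually $h\ge n-2$. It follows that $h\ge n-2$ whenever $Y$ lies in some fixed neighborhood of $Y_0$. Admissible matrices with such real parts exist, and they form the required open set. \eop

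\section{Some consequences}
First, the lower bounds also hold in the setting of \cite{MS}, where $\re c_e=0$ is allowed as long as harmonic extensions exist and are unique. Indeed, replacing each $c_e$ by $c_e+\epsilon$ gives a network in our sense, on the same graph, whose response tends to the original one as $\epsilon\to0$.

Next we let the frequency vary. An {\em RLC circuit} is a connected graph in which each edge has conductance $g$, $gs$ or $g/s$ for some constant $g>0$. For $s\in\HH$ it is a network, and its response $\Lambda(s)$ is a rational function of $s$. The response at frequency $\omega$ is $\Lambda(i\omega)$. Because a single graph $\Omega_n$ serves for all matrices, we can say exactly on which sets of frequencies planarity is harmless.

\begin{theorem}\label{freqthm}
Let $n\ge4$, and let $F\subset(0,\infty)$ be compact. The following are equivalent:
\begin{itemize}
\item[(i)] $F$ has Lebesgue measure zero;
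\item[(ii)] every continuous $W\colon F\to\mA_n$ is a uniform limit on $F$ of responses $\omega\mapsto\Lambda(i\omega)$ of circular planar RLC circuits.
\end{itemize}
If $F$ is finite, every $W\colon F\to\mA_n$ is attained exactly.
\end{theorem}

We use three published results. The Bott--Duffin theorem \cite{BD} says that every real rational function mapping $\HH$ to $\HH$ is the conductance of a series-parallel RLC circuit with two terminals. The Rudin--Carleson theorem \cite{Rudin,Carleson} says that a continuous function on a closed null subset of the unit circle extends, with the same supremum norm, to a function continuous on the closed disk and holomorphic inside. Finally, by \cite{CdV,CIM}, a circular planar network with positive real conductances satisfies
\begin{equation}\label{minor}
\Lambda_{13}\Lambda_{24}\le\Lambda_{14}\Lambda_{23}.
\end{equation}

\pf Assume (i). Let $\mathcal Y$ be the convex set of real rational functions that map the closed right half-plane into $\HH$. We claim that every continuous $\varphi\colon F\to\HH$ is a uniform limit of functions $y(i\omega)$ with $y\in\mathcal Y$.

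Put $\kappa(s)=(s-1)/(s+1)$. Define $\psi$ on the closed null set $\kappa(iF\cup-iF)$ by $\psi(\kappa(i\omega))=\kappa(\varphi(\omega))$ and $\psi(\bar z)=\overline{\psi(z)}$. The Rudin--Carleson theorem gives an extension $\Psi$ of norm less than $1$. After averaging $\Psi(z)$ with $\overline{\Psi(\bar z)}$, we may assume that its Taylor coefficients are real. Its Fej\'er means $\Psi_k$ are real polynomials, of no larger norm, that converge uniformly to $\Psi$. The functions $\kappa^{-1}\circ\Psi_k\circ\kappa$ prove the claim.

Since $F$ contains no interval, $W$ is a uniform limit of functions $F\to\mA_n$ that are locally constant and take finitely many values. So we may assume that $W$ is such a function. Realizing each value on $\Omega_n$ gives locally constant conductances $c_e\colon F\to\HH$. Approximate each $c_e$ by a member of $\mathcal Y$, and replace the edge $e$ by the corresponding Bott--Duffin circuit. The result is circular planar, and its response approximates $W$. If $F$ is finite, the tuples $(y(i\omega))_{\omega\in F}$ with $y\in\mathcal Y$ form a dense convex subset of the open convex set $\HH^F$. They therefore fill $\HH^F$, and no approximation is needed.

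Now suppose that $F$ has positive measure. Let $W$ be the constant response of the path $3,1,2,4,5,\ldots,n$ with unit conductances; it violates (\ref{minor}). Suppose that responses $\Lambda_k$ of circular planar RLC circuits converge to $W$ uniformly on $iF$. By (\ref{power}), the matrices $(1+\Lambda_k(s))^{-1}$ have norm at most $1$ on $\HH$. Each entry $\phi$ of $(1+\Lambda_k)^{-1}-(1+W)^{-1}$ is thus a rational function bounded by $2$ on $\HH$. Since $\log|\phi|$ is subharmonic,
$$|\phi(1)|\le2^{1-\theta}\Bigl(\sup_{iF}|\phi|\Bigr)^{\theta},$$
where $\theta>0$ is the harmonic measure of $iF$ seen from $1$. Hence $\Lambda_k(1)\to W$. But all conductances are positive at $s=1$, so every $\Lambda_k(1)$ satisfies (\ref{minor}). This is a contradiction. \eop

\section{The main proofs}
\label{proofsec}
Throughout this section $m=n-1$. We begin with Theorem \ref{mainthm}(a), for which we need to remove one terminal at a cost of $2m-1$ edges.

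\begin{lemma}\label{star}
Let $n\ge3$ and $\Lambda\in\mA_n$. After relabeling the terminals if necessary, we can write $\Lambda=\Lambda_N+(\Lambda'\oplus0)$, where $\Lambda'\in\mA_{n-1}$ and $\Lambda_N$ is the response of a graph $N$ with one interior vertex and at most $2m-1$ edges, all with conductances in $\HH$. In $N$, the interior vertex is adjacent to $n$ and to some other terminal.
\end{lemma}
\pf Put $w_j=-\Lambda_{nj}$ for $1\le j\le m$, and $y=Y_{nn}=\sum_j\re w_j>0$. If $n=3$, the three numbers $-Y_{12},-Y_{13},-Y_{23}$ have positive pairwise sums, so at most one of them fails to be positive. In this case we label the terminals so that $\re w_1,\re w_2>0$.

Given $z_1,\ldots,z_m\in\C$ with $Z=\sum_jz_j\ne0$, and $\rho\in\C\setminus\{0,1\}$, let $N$ have one interior vertex $x$ and the conductances
$$c_{xj}=\frac{z_j}{\rho},\qquad c_{xn}=\frac{Z}{1-\rho},\qquad c_{nj}=w_j-z_j\qquad(1\le j\le m).$$
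Edges of conductance zero are omitted. The conductances at $x$ sum to $S=Z/(\rho(1-\rho))\ne0$, so the response of $N$ is defined. Since $c_{xn}c_{xj}/S=z_j$, it has the same last row as $\Lambda$. Thus $\Lambda-\Lambda_N=\Lambda'\oplus0$, where $\Lambda'$ is symmetric, has zero row sums, and depends continuously on the parameters.

Write $\langle\alpha,\beta\rangle=\re(\alpha\bar\beta)$. Then $\re c_{xj}$ has the sign of $\langle z_j,\rho\rangle$, and $\re c_{xn}$ has the sign of $\re Z-\langle Z,\rho\rangle$. There are three cases.

\smallskip
{\em Case 1: the $w_j$ do not all lie on one real line through $0$.} Choose any $p$ with $\re w_p\ne0$ and any $q$ with $w_q\notin\R w_p$. Let $J$ be the set of $j$ for which $w_j$ is a nonnegative multiple of $w_p$, and let $J'=\{1,\ldots,m\}\setminus(J\cup\{q\})$. Put $C=1+2|J'|+\sum_{j\in J}w_j/w_p$. For small $\epsilon\ge0$, define $\rho$ by the real linear equations
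$$\langle w_p,\rho\rangle=\epsilon,\qquad\langle w_q,\rho\rangle=y-C\epsilon.$$
At $\epsilon=0$, $\rho$ is a nonzero real multiple of $iw_p$. So $\im\rho\ne0$ for small $\epsilon$, and for $j\in J'$ we can define $z_j$ by
$$\langle z_j,\rho\rangle=\epsilon,\qquad\re z_j=\re w_j-\epsilon.$$
For $j\in J\cup\{q\}$, put $z_j=w_j$. Then $\re Z=y-|J'|\epsilon>0$, and the choice of $C$ gives $\re Z-\langle Z,\rho\rangle=\epsilon$. Hence, for small $\epsilon>0$, every edge of $N$ has its conductance in $\HH$. The number of edges is at most $m+1+|J'|=2m-|J|\le2m-1$.

It remains to see that $\Lambda'$ is admissible, and by continuity it suffices to check this at $\epsilon=0$. There every conductance except $c_{xq}$ is imaginary. For real $f$ with harmonic extension $u$ in $N$, the identity (\ref{power}) becomes
$$f^T(\re\Lambda_N)f=(\re c_{xq})\,|u(x)-f_q|^2,\qquad u(x)-f_q=\frac1S\sum_{j\ne q}c_{xj}(f_j-f_q),$$
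where the sum includes $j=n$. This sum is $i$ times a real linear form in $f$, so $\re\Lambda_N$ has rank at most one. It is symmetric and has the same last row as $Y$, so it equals $Ye_ne_n^TY/y$. The quadratic form of $\re\Lambda'$ is therefore the minimum of $f^TYf$ over $f_n$, which is positive unless $f_1=\cdots=f_m$.

\smallskip
{\em Case 2: the $w_j$ lie on one real line through $0$, and $m\ge3$.} The line is not the imaginary axis, because $y>0$. There are distinct $p,p'$ such that $w_p\ne0$ and $w_{p'}$ is a nonnegative multiple of $w_p$: either some $w_j$ is zero, or two of them point the same way. Choose a third index $q$. Subtract from $\Lambda$ the response of one edge between $n$ and $q$, with conductance $\eta+i$. For small $\eta>0$ the difference is admissible, and Case 1 applies to it with these $p$ and $q$. Now $|J|\ge2$, so the total is at most $1+(2m-2)$ edges.

\smallskip
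{\em Case 3: the $w_j$ lie on one real line through $0$, and $m=2$.} By our labeling, $w_1$ and $w_2$ are positive multiples of $w=w_1+w_2$. Take $z_j=w_j$ and $\rho=w\zeta$, where $0<\re\zeta<\re(1/w)$. Then $N$ has three edges, and their conductances $(w_1/w)/\zeta$, $(w_2/w)/\zeta$ and $(1/w-\zeta)^{-1}$ lie in $\HH$. As $\im\zeta\to\infty$,
$$\Lambda'_{12}=\Lambda_{12}+\frac{w_1w_2(1-\rho)}{\rho w}\ \longrightarrow\ \Lambda_{12}-\frac{\Lambda_{13}\Lambda_{23}}{\Lambda_{33}}.$$
So $\Lambda'$ tends to the Schur complement of $\Lambda$ at terminal $3$. That matrix is admissible, since its value on $(f_1,f_2)$ is obtained by choosing $f_3$ with $(\Lambda f)_3=0$, which preserves $\re(f^*\Lambda f)$. Hence $\Lambda'$ is admissible for large $\im\zeta$. \eop

\pfof{Theorem \ref{mainthm}(a)} For $n=2$, use one edge. For larger $n$, realize $\Lambda'$ by induction and glue on $N$. The result is connected. It has at most $n-2$ interior vertices and at most $(m-1)^2+(2m-1)=m^2$ edges. \eop

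We turn to the lower bound. We use three standard facts from real algebraic geometry (see \cite{BPR}). A semialgebraic set with empty interior lies in the zero set of a nonzero polynomial. A first-order statement over $\R$ remains true over every real closed extension. The Puiseux series over a real closed field form a real closed field.

\pfof{Theorem \ref{mainthm}(b)} Only finitely many connected graphs have fewer than $m^2$ edges, so the responses of networks on these graphs form a semialgebraic subset of $\mA_n$. We must show that this subset is not dense. Suppose that it is. Then there is a nonzero real polynomial $\Phi$, in the free entries of $Y$ and $X$, such that every admissible matrix with $\Phi\ne0$ is the response of a network with fewer than $m^2$ edges. The same is then true with $\R$ and $\C$ replaced by $K$ and $K(i)$, for any real closed field $K\supset\R$.

Take independent indeterminates $a_{jk}$ ($1\le j<k\le m$), $x_{jk}$ ($1\le j\le k\le m$) and $\eta_1,\ldots,\eta_m$. Order the field they generate over $\R$ so that every $\eta_j$ is positive, and let $K_0$ be its real closure. Let $K$ be the field of Puiseux series over $K_0$ in a positive infinitesimal $\sigma$. Call an element of $K$ {\em bounded} if it involves no negative powers of $\sigma$, and {\em small} if it involves only positive powers.

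Let $A$ be the upper unitriangular matrix with entries $a_{jk}$, let $X^\circ$ be the symmetric matrix with entries $x_{jk}$, and put
$$D=\operatorname{diag}(y_1,\ldots,y_m),\qquad y_j=\eta_j\sigma^{2j}.$$
Let $\Lambda$ be the admissible matrix whose leading $m\times m$ block is
$$\Lambda^\circ=A^TDA+iX^\circ.$$
The $m(m+1)$ free entries of $A^TDA$ and $X^\circ$ generate the same field over $\R$ as the $a_{jk}$, $x_{jk}$ and $y_j$. They are therefore algebraically independent, and $\Phi\ne0$ at $\Lambda$. So $\Lambda$ is the response of a network over $K(i)$ with fewer than $m^2$ edges.

There are exactly $m^2$ indeterminates $a_{jk}$ and $x_{jk}$. The partial derivatives with respect to them extend uniquely to derivations $\partial_1,\ldots,\partial_{m^2}$ of $K_0$. Extend these to $K$ coefficient by coefficient, and then to $K(i)$. They annihilate each $y_j$, and $\partial_\mu r/r$ is bounded for every nonzero $r\in K$.

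Since there are fewer than $m^2$ edges, we can choose $\lambda_\mu\in K$ with $\max_\mu|\lambda_\mu|=1$ such that the derivation $\delta=\sum_\mu\lambda_\mu\partial_\mu$ satisfies $\delta(\im c_e)=0$ for every edge $e$. Then $\delta c_e=\delta r_e$, so there is a bounded $C$ with
$$|\delta c_e|\le Cr_e\qquad\hbox{for all }e.$$

Let $E$ be the matrix of harmonic extension, so that $\Lambda=E^TLE$. The rows of $\delta E$ at the terminals vanish, and so do the rows of $LE$ at the interior vertices. Hence $\delta\Lambda=E^T(\delta L)E$. If $f,g\in K^n$ have harmonic extensions $u,v$, then the Cauchy--Schwarz inequality and (\ref{power}) give
\begin{equation}\label{schwarz}
|g^T(\delta\Lambda)f|=\Bigl|\sum_e\delta c_e\,du(e)\,dv(e)\Bigr|\le C\sqrt{(f^TYf)(g^TYg)}.
\end{equation}
Apply this to the columns of $A^{-1}$, each with a zero appended. The $j$th column has $f^TYf=y_j$. Put $B=(\delta A)A^{-1}$, which is strictly upper triangular. Then (\ref{schwarz}) says that the $(j,k)$ entry of
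$$A^{-T}(\delta\Lambda^\circ)A^{-1}=(B^TD+DB)+i\,A^{-T}(\delta X^\circ)A^{-1}$$
has absolute value at most $C\sqrt{y_jy_k}$.

The imaginary parts show that $A^{-T}(\delta X^\circ)A^{-1}$ has small entries. For $j<k$, the real part of the $(j,k)$ entry is $y_jB_{jk}$, so $|B_{jk}|\le C\sqrt{y_k/y_j}$, which is also small. The entries of $A$ are bounded, so all entries of $\delta X^\circ$ and of $\delta A=BA$ are small. But every $\lambda_\mu$ is one of these entries, and some $\lambda_\mu$ is $\pm1$. This is a contradiction. \eop

It remains to prove Theorem \ref{planarthm}. The plan is to strip off a layer with imaginary parameters, which is always reversible by Lemma \ref{preserve}, and then to move the parameters slightly into $\HH$.

Let $n\ge3$. A {\em state} of $\Lambda\in\mA_n$ is a pair $(f,I)$ with $I=\Lambda f$ and $f_1=0$. We have $\re I=Y\re f-X\im f$. Consequently $\im f$ and $\re I$ determine the state, and they can be prescribed arbitrarily subject to $\im f_1=0$ and $\sum_j\re I_j=0$. Define coordinates $\pi_0=0$ and
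$$\pi_{2j-3}=f_j\quad(2\le j\le n),\qquad\pi_{2j-2}=-i(I_2+\cdots+I_j)\quad(2\le j\le n-1).$$
By (\ref{act}), for $1\le a\le\ell$ the operation $T_a(t)$ changes only $\pi_a$ among these coordinates, and does so by
\begin{equation}\label{move}
\pi_a\ \longmapsto\ \pi_a+it(\pi_{a+1}-\pi_{a-1}).
\end{equation}

The {\em base state} is the state with $\im f=0$ and $\re I=e_n-e_1$. It depends continuously on $\Lambda$. Its coordinates are real, and $\pi_{\ell+1}=f_n=f^TYf>0$. Call $\Lambda$ {\em regular} if $\pi_2,\ldots,\pi_\ell$ are nonzero in the base state. This is an open condition.

\begin{lemma}\label{peel}
If $\Lambda\in\mA_n$ is regular, there are $t_1,\ldots,t_\ell,\gamma\in\HH$ and $\Lambda'\in\mA_{n-1}$ such that
$$\Lambda=T_1(t_1)\cdots T_\ell(t_\ell)\Bigl((\Lambda'\oplus0)+\gamma(e_n-e_1)(e_n-e_1)^T\Bigr).$$
\end{lemma}
\pf For any state near the base state, put $t_a=-i\pi_a/\pi_{a+1}$, and apply $T_1(-t_1),\ldots,T_\ell(-t_\ell)$ in this order. At the base state itself the $t_a$ are imaginary. By Lemma \ref{preserve} the operations are then defined, and the resulting matrix $\Lambda_0$ is admissible. By continuity the same holds for all nearby states.

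By (\ref{move}), these operations set $\pi_1,\ldots,\pi_\ell$ to zero one after another. So $\Lambda_0$ has a state in which $f$ is a nonzero multiple of $e_n$ and $I_2=\cdots=I_{n-1}=0$. This means that $\Lambda_0e_n=\gamma(e_n-e_1)$, where $\gamma=(\Lambda_0)_{nn}\in\HH$. Hence $\Lambda_0=(\Lambda'\oplus0)+\gamma(e_n-e_1)(e_n-e_1)^T$ for some $\Lambda'$. Testing $\Lambda_0$ on real vectors with $f_n=f_1$ shows that $\Lambda'$ is admissible.

We must still choose the state so that every $t_a$ lies in $\HH$. Let $\pi^0_a$ be the coordinates of the base state. Since $\pi^0_2,\ldots,\pi^0_{\ell+1}$ are nonzero, we can define real numbers $b_a$ by downward recursion from
$$b_{\ell+1}=0,\qquad b_a\pi^0_{a+1}-\pi^0_ab_{a+1}=1\quad(1\le a\le\ell).$$
The imaginary parts of the coordinates involve only $\im f_2,\ldots,\im f_n$ and $\re I_2,\ldots,\re I_{n-1}$. So some state has $\im\pi_a=b_a$ for $1\le a\le\ell+1$. Add $\epsilon$ times this state to the base state. Then
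$$|\pi_{a+1}|^2\re t_a=\im(\pi_a\bar\pi_{a+1})=\epsilon+O(\epsilon^2),$$
which is positive for small $\epsilon>0$. \eop

\begin{lemma}\label{regular}
For every $\Lambda\in\mA_n$ there are arbitrarily small $t_2,\ldots,t_{\ell+1}\in\HH$ and a regular $\Lambda_1\in\mA_n$ such that $\Lambda=T_{\ell+1}(t_{\ell+1})\cdots T_2(t_2)\Lambda_1$. In particular, the regular matrices are dense in $\mA_n$.
\end{lemma}
\pf We will make $\Lambda$ regular by applying $T_{\ell+1},T_\ell,\ldots,T_2$ with arbitrarily small imaginary parameters $i\tau_a$. This is enough. Admissibility and regularity are open conditions, so we may replace each $i\tau_a$ by $i\tau_a-\epsilon$ and take $t_a=\epsilon-i\tau_a$.

First we use $T_{\ell+1}$, the spike at $n$, to arrange that $\pi_{\ell+1}\ne\pi_{\ell-1}$ in the base state. Let $(f,I)$ be the base state of $\Lambda$, and let $(f',I')$ be the state with $\im f'=-e_n$ and $\re I'=0$. By admissibility, $-\im I'_n=\re(f'^*I')>0$. Apply $T_{\ell+1}(i\tau)$ to the state $(f+\tau f',I+\tau I')$. The currents still have real part $e_n-e_1$. The voltages at $1,\ldots,n-1$ are real and affine in $\tau$, and the voltage at $n$ becomes
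$$f_n+\tau(\re f'_n-\im I_n)-\tau^2\im I'_n,$$
which is also real. So we have found the base state of the new matrix. In it, $\pi_{\ell+1}-\pi_{\ell-1}$ is a polynomial in $\tau$ of degree exactly two, and is nonzero for all small $\tau\ne0$.

For $a\le\ell$, formula (\ref{act}) shows that $T_a(i\tau)$ takes base states to base states. By (\ref{move}) it adds $-\tau(\pi_{a+1}-\pi_{a-1})$ to $\pi_a$. Now proceed through $a=\ell,\ell-1,\ldots,2$. At each step we have $\pi_{a+1}\ne\pi_{a-1}$, so an arbitrarily small $\tau$ makes $\pi_a$ different from both $0$ and $\pi_{a-2}$. The second inequality is the one needed for the next step, and later steps do not change $\pi_a$. At the end, $\pi_2,\ldots,\pi_\ell$ are all nonzero. \eop

\pfof{Theorem \ref{planarthm}} Both statements are clear for $n=2$, and we induct on $n$. Given $\Lambda\in\mA_n$, apply Lemma \ref{regular}, apply Lemma \ref{peel} to $\Lambda_1$, and realize $\Lambda'$ on $\Omega_{n-1}$. By the definition of $\Omega_n$, this realizes $\Lambda$ on $\Omega_n$.

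Next let $\Lambda$ be regular, and write it as in Lemma \ref{peel}. By induction, $\Lambda'$ is a limit of responses of networks on $\Gamma_{n-1}$. Keeping $\gamma$ and the $t_a$ fixed, we see that $\Lambda$ is a limit of responses of networks on $\Gamma_n$. The regular matrices are dense, so the responses on $\Gamma_n$ are dense in $\mA_n$. They form a semialgebraic set, whose complement in $\mA_n$ therefore lies in the zero set of a nonzero polynomial. \eop

The proof of Lemma \ref{star} also settles the count of physical components at one frequency. If we take $\epsilon=\eta=\re\zeta=0$ there, then $\Lambda'$ is still admissible and only one edge of $N$ has a conductance that is not imaginary. That edge is a resistor in parallel with at most one inductor or capacitor, and every other edge is a single inductor or capacitor. Summing over the steps, every admissible matrix is realized with at most $n(n-1)$ components, of which $n-1$ are resistors. Each component carries one real parameter and $\mA_n$ has dimension $n(n-1)$, so this total cannot be reduced.

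\section{Further questions}
Theorem \ref{mainthm} gives the exact worst case for general networks, and Theorem \ref{planarthm} shows that the same number of edges suffices in the plane for almost every matrix. We have not determined the planar worst case over all matrices. It lies between $(n-1)^2$ and $(n-1)(2n-3)$. The matrices in doubt include natural ones: for example, no real matrix is regular when $n\ge3$.

For a particular matrix, fewer edges may do. A matrix whose off-diagonal entries have negative real parts needs at most $\binom n2$. It would be interesting to know whether every number between $\binom n2$ and $(n-1)^2$ is the minimum on some open set, and how to compute the minimum from $\Lambda$.

Finally, our constructions use conductances close to both ends of the imaginary axis, so they need both inductors and capacitors. If the conductances are confined to a narrower sector, as they are in circuits of resistors and capacitors alone, we do not know whether the number of edges needed is bounded by any function of $n$.

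\begin{thebibliography}{99}
\bibitem{BPR} S. Basu, R. Pollack and M.-F. Roy, {\em Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.
\bibitem{BD} R. Bott and R. J. Duffin, Impedance synthesis without use of transformers, {\em J. Appl. Phys.} 20 (1949), 816.
\bibitem{Carleson} L. Carleson, Representations of continuous functions, {\em Math. Z.} 66 (1957), 447--451.
\bibitem{CdV} Y. Colin de Verdi\`ere, R\'eseaux \'electriques planaires I, {\em Comment. Math. Helv.} 69 (1994), 351--374.
\bibitem{CGV} Y. Colin de Verdi\`ere, I. Gitler and D. Vertigan, R\'eseaux \'electriques planaires II, {\em Comment. Math. Helv.} 71 (1996), 144--167.
\bibitem{CIM} E. B. Curtis, D. Ingerman and J. A. Morrow, Circular planar graphs and resistor networks, {\em Linear Algebra Appl.} 283 (1998), 115--150.
\bibitem{LP} T. Lam and P. Pylyavskyy, Electrical networks and Lie theory, {\em Algebra Number Theory} 9 (2015), 1401--1418.
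\bibitem{MS} G. W. Milton and P. Seppecher, Realizable response matrices of multi-terminal electrical, acoustic and elastodynamic networks at a given frequency, {\em Proc. R. Soc. A} 464 (2008), 967--986.
\bibitem{NHS} D. Nie, B. M. Hochwald and E. Stauffer, Systematic design of large-scale multiport decoupling networks, {\em IEEE Trans. Circuits Syst. I} 61 (2014), 2172--2181.
\bibitem{PS} M. Prasolov and M. Skopenkov, Tiling by rectangles and alternating current, {\em J. Combin. Theory Ser. A} 118 (2011), 920--937.
\bibitem{Rote} G. Rote, Characterization of the response maps of alternating-current networks, {\em Electron. J. Linear Algebra} 36 (2020), 697--703.
\bibitem{Rudin} W. Rudin, Boundary values of continuous analytic functions, {\em Proc. Amer. Math. Soc.} 7 (1956), 808--811.
\bibitem{Sko} M. Skopenkov, Inverse problem for alternating-current networks, {\em Oberwolfach Reports} 12 (2015), 720--721.
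\end{thebibliography}

\end{document}
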